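\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,lmodern,parskip,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EN}{\mathbb{E}^{\beta}_N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\La}{\Lambda}
\newcommand{\LN}{\Sigma_N}
\newcommand{\LNx}{\Sigma_{N,\mathsf{x}}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bXN}{\mathbf{X}_N}
\newcommand{\bXNx}{\mathbf{X}_{N,\mathsf{x}}}
\newcommand{\PNx}{\mathsf{P}^{\beta}_{N,\mathsf{x}}}
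\newcommand{\PI}{\mathsf{P}^{\beta}_{\infty}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\Cc}{\mathtt{C}}
\DeclareMathOperator{\dist}{dist}

\title{\LARGE A short proof of the DLR equations for infinite-volume
limit points of the 2DOCP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leblé proved that the bulk limit points of the two-dimensional one-component
plasma satisfy canonical Dobrushin--Lanford--Ruelle (DLR) equations at every
positive temperature. We give an elementary proof of this theorem, including
the convergence of the long-range interaction that enters its statement.

The main step is a logarithmic bound on the increments of the electric
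potential, obtained from Lagrange's interpolation formula. We use no local
laws, fluctuation theory or hyperuniformity, and we import no estimate on
Coulomb gases. The proof applies down to distance $\log N$ from the boundary.
\end{abstract}

\section{Introduction}
Fix $\beta>0$. If $\La\subset\R^2$ is a bounded Borel set and $\bX$ is a
finite point configuration in $\La$, the \emph{energy} of $\bX$ against a
uniform background in $\La$ is
\begin{equation}\label{def:F}
\F_\La(\bX):=\frac12\iint_{\La\times\La,\ x\neq y}-\log|x-y|
\dd(\bX-\Leb)(x)\dd(\bX-\Leb)(y).
\end{equation}
For $N\geq2$, write $\LN$ for the closed disk of area $N$ centered at the
origin, and $R_N:=\sqrt{N/\pi}$ for its radius. The \emph{two-dimensional
one-component plasma} (2DOCP) is the random $N$-tuple
$(x_1,\dots,x_N)\in\LN^N$ with density proportional to
$\exp(-\beta\F_{\LN}(\bXN))$, where $\bXN:=\sum_i\delta_{x_i}$. Its
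expectation is written $\EN$. To observe the system near a point
$\x\in\LN$, we set $\bXNx:=\sum_i\delta_{x_i-\x}$ and call $\PNx$ the law of
this configuration.

The DLR equations describe a limit point of $\PNx$ through its conditional
laws in bounded sets. Because the logarithm is long-range, there are two
things to prove. The interaction with an infinite exterior configuration must
converge. Moreover, the charges that escape to infinity as $N\to\infty$ must
leave no residual field behind. Both were established by Leblé \cite{Leb24}.
We deduce them here from a single finite-volume estimate.

\subsection{Main results}
Throughout, $\x=\x(N)\in\LN$ is a sequence such that
\begin{equation}\label{bulk}
\dist(\x(N),\partial\LN)\geq\log N\quad\text{for all large }N,
\end{equation}
and $\PI$ is any weak limit point of $\PNx$. This includes the setting of
\cite{Leb24}, where the distance is assumed to be of order $\sqrt N$.

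We write $\bX(\La)$ for the number of points of $\bX$ in $\La$, $\bX_\La$ for
the restriction of $\bX$ to $\La$, and $\Conf(\La,n)$ for the set of
$n$-point configurations in $\La$.

\paragraph{Existence of move functions.}
Let $(\chi_i)_{i\geq0}$ be a smooth dyadic partition of unity (see
Section~\ref{sec:notation}), and let $\theta_p:=\chi_0+\dots+\chi_p$. For
$\bX'\in\Conf(\La,\bX(\La))$, the truncated cost of replacing $\bX_\La$ by
$\bX'$ is
\begin{equation}\label{def:Mp}
\M^p_\La(\bX',\bX):=\iint_{\La\times\La^c}-\log|x-y|\,\theta_p(y)
\dd(\bX'-\bX_\La)(x)\dd(\bX-\Leb)(y).
\end{equation}

\setcounter{theorem}{-1}
\begin{theorem}\label{theo:zero}
For $\PI$-almost every $\bX$, every bounded Borel set $\La$ and every
$\bX'\in\Conf(\La,\bX(\La))$, the limit
$\M_\La(\bX',\bX):=\lim_{p\to\infty}\M^p_\La(\bX',\bX)$ exists and is finite.
\end{theorem}

\paragraph{The DLR equations.}
Let $\Bin_{\La,n}$ be the law of $n$ independent uniform points in $\La$. For
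$n=0$ it is the Dirac mass at the empty configuration.

\begin{theorem}\label{theo:DLR}
For every bounded Borel set $\La$ and every bounded measurable function $f$
of the configuration,
\begin{equation}\tag{DLR}\label{DLR}
\E_{\PI}[f]=\E_{\PI}\left[\frac1{\mathrm K_\La(\bX)}\int
f(\bX'+\bX_{\La^c})\,e^{-\beta(\F_\La(\bX')+\M_\La(\bX',\bX))}
\dd\Bin_{\La,\bX(\La)}(\bX')\right].
\end{equation}
Here $\mathrm K_\La(\bX)$ is the same integral with $f=1$, and it is almost
surely positive and finite.
\end{theorem}

These are Theorems 0 and 1 of \cite{Leb24}, under the weaker assumption
\eqref{bulk}. That paper also proves number-rigidity and
translation-invariance, which we neither use nor reprove.

\paragraph{Increments of the potential.}
Up to a sign, the electric potential of the finite system is
\[
U_N(z):=\int_{\LN}\log|z-y|\dd(\bXN-\Leb)(y).
\]
The estimate behind both theorems is the following.

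\begin{theorem}\label{theo:pot}
Let $s:=\min(1,\beta)$. There are $\Cc$ and $N_0$, depending only on $\beta$,
such that for $N\geq N_0$ and all $z,w\in\LN$ at distance at least
$\frac12\log N$ from $\partial\LN$,
\begin{equation}\label{eq:pot}
\EN\big[e^{s|U_N(w)-U_N(z)|}\big]\leq\Cc(1+|w-z|)^s,\qquad
\EN|U_N(w)-U_N(z)|\leq\log(1+|w-z|)+\Cc.
\end{equation}
\end{theorem}

To see why this suffices, consider the potential created near $\x$ by
\emph{all} the charges beyond distance $R$, with a smooth cut-off. Its
increments near $\x$ are linear statistics of a test function whose Laplacian
is $O(R^{-3})$ and is supported in a single annulus of radius comparable to
$R$. Integrating by parts and using \eqref{eq:pot} bounds them in mean by
$O(R^{-1}\log R)$, uniformly in $N$. The boundary of $\LN$ plays no role in
this computation.

\subsection{Connection with the literature}
\paragraph{DLR equations for log-gases.}
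The conditional laws of the Ginibre process ($\beta=2$) were found by Bufetov
and Qiu \cite{BQ17}. Move functions, and the strategy of truncating them
before letting $N\to\infty$, come from the work of Dereudre, Hardy, Leblé and
Maïda on the one-dimensional log-gas \cite{DHLM21}; see also \cite{CL26}. We
keep that strategy. For the 2DOCP at general $\beta$, the only earlier proof
we know is that of \cite{Leb24}, whose framework is used in \cite{BL26}.

That proof estimates the exterior one dyadic layer at a time and has four
inputs. The local laws of Armstrong and Serfaty \cite{AS21} control Lipschitz
statistics. Serfaty's fluctuation bounds \cite{Ser23} control the leading term
of each layer. The hyperuniformity theorem \cite{Leb21} handles the layer that
meets $\partial\LN$. Finally, Thoma's bounds on all correlation functions
\cite{Tho24} are used to strengthen the topology of convergence. Here
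Theorem~\ref{theo:pot} replaces the first three inputs. The fourth is replaced
by a one-point bound, which we prove, and by treating disks before general
sets.

\paragraph{Lagrange polynomials and circle averages.}
The identity \eqref{exchange} below is due to Ameur \cite{Ame18,Ame21}; see
also \cite{AR23}. Combining Lagrange polynomials with reproducing kernels is a
standard device in the study of Fekete points and of the gas at low
temperature \cite{AOC12,AR23}. Lemma~\ref{lem:density} is a simple instance of
Thoma's isotropic averaging method \cite{Tho24,Tho25}, which gives much
stronger conclusions. What we add is the use of the interpolation formula to
turn Ameur's identity, which compares a given point with a particle, into a
comparison between two given points.

\paragraph{Bounds on the potential.}
Cohen and Hernández \cite{CH25} bound macroscopic linear statistics in
dimension $d\geq3$ by moving a Laplacian onto the test function and
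controlling the $L^1$ norm of the potential through the resampling of one
particle. Section~\ref{sec:far} uses the same duality. In the plane,
exponential moments of the regularized potential were obtained from
fluctuation theory by Lambert, Leblé and Zeitouni \cite{LLZ23}.

\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and records two properties of
finite log-gases.
\item Section~\ref{sec:finite} proves Theorem~\ref{theo:pot} and deduces the
bound on distant charges.
\item Sections~\ref{sec:move} and~\ref{sec:DLR} prove Theorems~\ref{theo:zero}
and~\ref{theo:DLR} respectively.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}\label{sec:notation}
We identify $\R^2$ with $\C$. The open disk of center $z$ and radius $r$ is
$\DD(z,r)$, and $\DD(r):=\DD(0,r)$. We write $\|h\|_r:=\sup_{\DD(r)}|h|$.
Constants $\Cc$ may change from line to line. They depend only on $\beta$ and,
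from Section~\ref{sec:far} on, on the constant $\Cc_\chi$ below.

\paragraph{The partition of unity.}
As in \cite{Leb24}, the $\chi_i$ are smooth, non-negative and sum to $1$. The
support of $\chi_0$ lies in $\DD(2)$, and that of $\chi_i$ lies in
$\DD(2^{i+1})\setminus\DD(2^{i-1})$ for $i\geq1$. Derivatives of $\chi_i$ of
order $k=1,2$ are bounded by $\Cc_\chi2^{-ik}$. Since $\theta_p=\chi_p$
outside $\DD(2^p)$, we have
\begin{equation}\label{theta}
\theta_p=1\text{ on }\DD(2^p),\quad
\theta_p=0\text{ off }\DD(2^{p+1}),\quad
|\nabla\theta_p|\leq\Cc2^{-p},\quad|\Delta\theta_p|\leq\Cc2^{-2p}.
\end{equation}

\subsection{Point configurations and point processes}
The space $\Conf$ of locally finite point configurations carries the vague
topology, generated by the maps $\bX\mapsto\int\varphi\dd\bX$ with $\varphi$
continuous and compactly supported. It is a Polish space. We use two standard
facts about a weakly convergent sequence $\mathsf P_k\to\mathsf P$ (see
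\cite[Section~2]{Bil99}):
\begin{itemize}
\item $\E_{\mathsf P}[h]\leq\liminf_k\E_{\mathsf P_k}[h]$ if $h\geq0$ is lower
semicontinuous;
\item $\E_{\mathsf P}[h]=\lim_k\E_{\mathsf P_k}[h]$ if $h$ is bounded,
measurable and continuous at $\mathsf P$-almost every point.
\end{itemize}

\subsection{Log-gases in an external potential}
It is convenient to work with the kernel
\[
\Lk(x,y):=\log|x-y|-\log\max(1,|y|),
\]
which decays as $y\to\infty$ and differs from $\log|x-y|$ by a term
independent of $x$. Expanding \eqref{def:F} gives, for distinct
$x_1,\dots,x_n\in\La$,
\begin{equation}\label{expandF}
\F_\La\Big(\sum_a\delta_{x_a}\Big)=-\sum_{a<b}\log|x_a-x_b|
+\sum_a\int_\La\Lk(x_a,y)\dd y+c(\La,n).
\end{equation}
Let $\La$ be a bounded Borel set of positive measure, and let $V:\La\to\R$ be
measurable and bounded above. We denote by $\G_{\La,n}[V]$ the law of
$\sum_a\delta_{x_a}$ when $(x_1,\dots,x_n)\in\La^n$ has density proportional
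to
\begin{equation}\label{def:G}
\prod_{a<b}|x_a-x_b|^\beta\prod_ae^{\beta V(x_a)}.
\end{equation}
This function is bounded and almost everywhere positive, so it can be
normalized. Adding a constant to $V$ does not change the law.

\begin{lemma}\label{lem:G}\
\begin{enumerate}
\item \emph{(Stability.)} If $|f|\leq1$ and $|V-V'|\leq\delta$ on $\La$, then
\[
\Big|\int f\dd\G_{\La,n}[V]-\int f\dd\G_{\La,n}[V']\Big|
\leq\min(2,\beta n\delta)\leq\sqrt{2\beta n\delta}.
\]
\item \emph{(Conditioning.)} Let $\La\subset\La'$. Under $\G_{\La',n}[V]$,
given that the configuration in $\La'\setminus\La$ is $\bY$ and has $m$
points, the configuration in $\La$ has law
$\G_{\La,n-m}\big[V+\int\Lk(\cdot,y)\dd\bY(y)\big]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of $t\mapsto\int f\dd\G_{\La,n}[V+t(V'-V)]$ is $\beta$ times
the covariance of $f$ and $\sum_a(V'-V)(x_a)$. Its absolute value is at most
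$\beta n\delta$, which gives the first item. For the second, condition on the
labels and positions of the points outside $\La$, and keep the factors of
\eqref{def:G} that involve the other points. The resulting law does not depend
on the labels.
\end{proof}

\section{Results in finite volume}\label{sec:finite}
For $z\in\LN$, let $d(z):=R_N-|z|$. The function
$z\mapsto\int_{\LN}\log|z-y|\dd y$ is radial and has Laplacian $2\pi$ inside
$\LN$, so it equals $\frac\pi2|z|^2+c_N$ there. The density of the 2DOCP on
$\LN^N$ is therefore
\begin{equation}\label{def:q}
\q(x_1,\dots,x_N)=\frac1{Z_N}\prod_{i<j}|x_i-x_j|^\beta
\prod_ie^{-\beta\pi|x_i|^2/2}.
\end{equation}
Likewise, with $Q(z):=\prod_i(z-x_i)$,
\begin{equation}\label{UQ}
U_N(z)=\log|Q(z)|-\tfrac\pi2|z|^2-c_N\qquad(z\in\LN).
\end{equation}
We abbreviate $Y=(x_2,\dots,x_N)$. The one-point function is
$\rho(z):=N\int_{\LN^{N-1}}\q(z,Y)\dd Y$, and its integral over $\LN$ is $N$.

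\subsection{Bound on the one-point function}
\begin{lemma}\label{lem:density}
For $N$ large enough, depending on $\beta$, we have $\rho(z)\leq\Cc$ whenever
$d(z)\geq\frac14\log N$.
\end{lemma}
\begin{proof}
Let $0<r\leq d(z)$. On the circle $|\zeta-z|=r$, the mean of $|\zeta|^2$ is
$|z|^2+r^2$, and the mean of $\log|\zeta-y|$ is $\log\max(r,|z-y|)$. The
latter is at least $\log|z-y|$, and at least $\log|z-y|+\log2$ if
$y\in\DD(z,r/2)$. Let $\nu(z,r,Y)$ be the number of points of $Y$ in
$\DD(z,r/2)$. Averaging $\log\q(\cdot,Y)$ over the circle and applying
Jensen's inequality gives
\begin{equation}\label{circle}
2^{\beta\nu(z,r,Y)}\,\q(z,Y)\leq e^{\beta\pi r^2/2}\,
\frac1{2\pi}\int_0^{2\pi}\q(z+re^{it},Y)\dd t.
\end{equation}
We use this twice. Put $n_z:=\bXN(\DD(z,1))$.

First, suppose $d(z)\geq1$. Drop the power of $2$ in \eqref{circle}, then
integrate in $Y$ and against $2r\dd r$ on $(0,1)$. This yields
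\begin{equation}\label{rho-n}
\rho(z)\leq\Cc\,\EN[n_z]\leq\Cc N.
\end{equation}
Next, suppose $d(z)\geq5$. Two points of $\DD(z,1)$ are at distance less than
$2$, and $1+\nu\leq\Cc2^{\beta\nu}$ for all $\nu\geq0$. Hence \eqref{circle}
with $r=4$ gives
\[
\EN[n_z^2]\leq N\int_{\DD(z,1)}\int\big(1+\nu(x,4,Y)\big)\q(x,Y)\dd Y\dd x
\leq\Cc\sup_{\DD(z,5)}\rho.
\]
By \eqref{rho-n} and the Cauchy--Schwarz inequality,
$\rho(z)^2\leq\Cc\sup_{\DD(z,5)}\rho$.

Thus the numbers $m_k:=\sup\{\rho(z):d(z)\geq1+5k\}$ satisfy
$m_0\leq\Cc_0N$ and $m_{k+1}^2\leq\Cc_0m_k$, for some $\Cc_0$ depending only
on $\beta$. By induction, $m_k\leq\Cc_0N^{2^{-k}}$. For
$k=\lceil\log_2\log N\rceil$ this is at most $e\Cc_0$, and
$1+5k\leq\frac14\log N$ when $N$ is large.
\end{proof}

\subsection{Increments of the potential: proof of Theorem \ref{theo:pot}}
We will interpolate a polynomial that peaks at $z$ once it is multiplied by
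the Gaussian weight.

\begin{lemma}\label{lem:peak}
For $z\in\LN$, let $g(y):=\sum_{k<N}(\pi\bar zy)^k/k!$ and
$\kappa(y):=|g(y)|e^{-\pi(|z|^2+|y|^2)/2}$. Then
\[
\big|\kappa(y)-e^{-\pi|y-z|^2/2}\big|\leq e^{-\pi d(z)^2}
\qquad\text{for all }y\in\C.
\]
\end{lemma}
\begin{proof}
If $g(y)$ were replaced by $e^{\pi\bar zy}$, then $\kappa(y)$ would equal
$e^{-\pi|y-z|^2/2}$. With $t:=|z|/R_N\leq1$, the omitted terms satisfy
\[
\sum_{k\geq N}\frac{(\pi|z||y|)^k}{k!}\leq t^Ne^{\pi R_N|y|}
\leq t^Ne^{(N+\pi|y|^2)/2}.
\]
Since $\pi|z|^2=Nt^2$, the error is at most $(te^{(1-t^2)/2})^N$. The
inequality $\log t\leq-(1-t)-\frac12(1-t)^2$ bounds this by
$e^{-N(1-t)^2}=e^{-\pi d(z)^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:pot}]
Almost surely, the $x_j$ are distinct and differ from $z$ and $w$. The moduli
of the weighted Lagrange polynomials are
\[
\ell_j(w):=e^{-\pi(|w|^2-|x_j|^2)/2}\prod_{i\neq j}\frac{|w-x_i|}{|x_j-x_i|}.
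\]

\textbf{Step 1: Moving one particle.}
By \eqref{def:q}, $\ell_1(w)^\beta\q(x_1,Y)=\q(w,Y)$. Integrating and using
symmetry, we obtain Ameur's identity: for all measurable $\psi\geq0$,
\begin{equation}\label{exchange}
\EN\Big[\sum_j\psi(x_j)\ell_j(w)^\beta\Big]=\rho(w)\int_{\LN}\psi(y)\dd y.
\end{equation}

\textbf{Step 2: Interpolation.}
Take $g$ and $\kappa$ from Lemma~\ref{lem:peak}. As $\deg g<N$, Lagrange's
formula reads
\[
\frac{g(z)}{Q(z)}=\sum_j\frac{g(x_j)}{Q'(x_j)(z-x_j)}.
\]
Multiply by $Q(w)e^{-\pi(|z|^2+|w|^2)/2}$ and take moduli. In view of
\eqref{UQ}, the result is
\begin{equation}\label{key}
\kappa(z)\,e^{U_N(w)-U_N(z)}\leq\sum_j\kappa(x_j)\,
\frac{|w-x_j|}{|z-x_j|}\,\ell_j(w).
\end{equation}
For $N$ large, $\kappa(z)\geq\frac12$ by Lemma~\ref{lem:peak}. The fraction in
\eqref{key} is at most $(1+|w-z|)(1+|x_j-z|^{-1})$. Set
\[
\psi(y):=\kappa(y)^s\big(1+|y-z|^{-1}\big)^s
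\]
and raise \eqref{key} to the power $s$. The map $t\mapsto t^s$ is subadditive
because $s\leq1$, and $\ell_j^s\leq1+\ell_j^\beta$ because $s\leq\beta$.
Taking expectations and using \eqref{exchange}, we find
\begin{equation}\label{key2}
\EN\big[e^{s(U_N(w)-U_N(z))}\big]\leq2(1+|w-z|)^s
\int_{\LN}\psi(y)\big(\rho(y)+\rho(w)\big)\dd y.
\end{equation}

\textbf{Step 3: The integral is bounded.}
Lemma~\ref{lem:density} gives $\rho(w)\leq\Cc$. For $y\in\DD(z,d(z)/2)$, it
also gives $\rho(y)\leq\Cc$, while $\kappa(y)\leq2e^{-\pi|y-z|^2/2}$ by
Lemma~\ref{lem:peak}. The singularity $|y-z|^{-s}$ is integrable, so this disk
contributes at most $\Cc$ to the integral in \eqref{key2}.

Outside this disk, $\kappa\leq2e^{-\pi d(z)^2/8}$. Since
$d(z)\geq\frac12\log N$, it follows that $\psi\leq1/N$ there for $N$ large. As
$\int_{\LN}(\rho(y)+\rho(w))\dd y\leq\Cc N$, this region also contributes at
most $\Cc$.

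Adding to \eqref{key2} the same bound with $z$ and $w$ exchanged proves the
first inequality in \eqref{eq:pot}. The second follows by Jensen's inequality.
\end{proof}

\subsection{Bound on the potential of distant charges}\label{sec:far}
Let $\LNx:=\LN-\x$. The charges discarded by the cut-off $\theta_p$ create the
potential
\[
T_{p,N}(x):=\int_{\LNx}(1-\theta_p(y))\,\Lk(x,y)\dd(\bXNx-\Leb)(y).
\]

\begin{lemma}\label{lem:far}
Let $1\leq r\leq2^{p-1}$. For $N$ large enough, depending on $\beta$, $p$ and
the sequence $\x$,
\[
\EN\|T_{p,N}\|_r\leq\Cc\,r\,p\,2^{-p}.
\]
\end{lemma}
\begin{proof}
Fix $x\in\DD(r)$ and let $\varphi:=(1-\theta_p)\Lk(x,\cdot)$. This is a smooth
function that vanishes on $\DD(2^p)$. For $|y|\geq2^p$, the function
$\Lk(x,y)=\log|1-x/y|$ is harmonic in $y$, with
\[
|\Lk(x,y)|\leq2r/|y|,\qquad|\nabla_y\Lk(x,y)|\leq2r/|y|^2.
\]
By \eqref{theta}, $\Delta\varphi$ vanishes off $\DD(2^{p+1})$ and
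$|\Delta\varphi|\leq\Cc r2^{-3p}$. The decay of $\nabla\varphi$ and the
divergence theorem give $\int\Delta\varphi=0$. Consequently
\[
\varphi(y)=\frac1{2\pi}\int\log|z-y|\,\Delta\varphi(z)\dd z,
\]
since both sides have the same Laplacian and tend to $0$ at infinity. By
Fubini's theorem and $\int\Delta\varphi=0$,
\[
T_{p,N}(x)=\frac1{2\pi}\int\Delta\varphi(z)
\big(U_N(\x+z)-U_N(\x)\big)\dd z.
\]
The bound on $\Delta\varphi$ is uniform in $x$, so
\[
\|T_{p,N}\|_r\leq\Cc r2^{-3p}\int_{\DD(2^{p+1})}|U_N(\x+z)-U_N(\x)|\dd z.
\]
For $N$ large, \eqref{bulk} allows us to apply Theorem~\ref{theo:pot} to $\x$
and $\x+z$. The integrand then has expectation at most $\Cc p$.
\end{proof}

\section{Making sense of DLR equations: proof of Theorem \ref{theo:zero}}
\label{sec:move}
From now on, $N\to\infty$ along a subsequence for which $\PNx\to\PI$.

\subsection{The intensity of limit points}
If $B$ is bounded and open, Lemma~\ref{lem:density} and \eqref{bulk} give
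$\E_{\PNx}[\bX(B)]\leq\Cc\,\Leb(B)$ for $N$ large. (This also implies that the
laws $\PNx$ are tight \cite[Section~11.1]{DVJ08}, so limit points exist.) The
map $\bX\mapsto\bX(B)$ is lower semicontinuous, so the bound passes to the
limit. By outer regularity,
\begin{equation}\label{intensity}
\E_{\PI}[\bX(B)]\leq\Cc\,\Leb(B)\qquad\text{for all bounded Borel sets }B.
\end{equation}
In particular, a given bounded set of measure zero almost surely contains no
point.

\subsection{Convergence of the exterior potential}
For a bounded Borel set $\La$, a configuration $\bX$ and $x\in\La$, define
\begin{equation}\label{def:Vp}
V^p_\La(x,\bX):=\int_{\R^2}\theta_p(y)\,\Lk(x,y)\dd(\bX_{\La^c}-\Leb)(y).
\end{equation}
This includes the background inside $\La$. As a function of $x\in\La$, it is
finite and bounded above.

\begin{proposition}\label{prop:V}
There is a Borel set $\Omega\subset\Conf$ with $\PI(\Omega)=1$, stable under
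adding or removing finitely many points, with the following property. For all
$\bX\in\Omega$ and all bounded Borel $\La$, the functions $V^p_\La(\cdot,\bX)$
converge uniformly on $\La$ to a function $V_\La(\cdot,\bX)$. Moreover, if
$\La\subset\DD(r)$ for an integer $1\leq r\leq2^{p-1}$, then
\begin{equation}\label{tailV}
\E_{\PI}\Big[\sup_{x\in\La}|V_\La(x,\bX)-V^p_\La(x,\bX)|\Big]
\leq\Cc\,r\,p\,2^{-p}.
\end{equation}
\end{proposition}
\begin{proof}
For integers $r\geq1$ and $i$ with $2^{i-2}\geq r$, and for $x\in\DD(r)$, let
\[
W_i(x,\bX):=\int\chi_i(y)\,\Lk(x,y)\dd(\bX-\Leb)(y).
\]
The test function is continuous and compactly supported. Hence
$\|W_i(\cdot,\bX)\|_r$ is a supremum of continuous functions of $\bX$, and is
lower semicontinuous. For $N$ large, the support of $\chi_i$ lies in $\LNx$,
and $W_i(\cdot,\bXNx)=T_{i-1,N}-T_{i,N}$. Lemma~\ref{lem:far} therefore gives
\begin{equation}\label{Wi}
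\E_{\PI}\|W_i\|_r\leq\liminf_N\E_{\PNx}\|W_i\|_r\leq\Cc\,r\,i\,2^{-i}.
\end{equation}
Let $\Omega$ be the set where $\sum_{i:\,2^{i-2}\geq r}\|W_i\|_r<\infty$ for
every integer $r\geq1$. It has probability one by \eqref{Wi}. Changing
finitely many points affects only finitely many terms of each series. Finally,
if $\La\subset\DD(r)$ and $2^{i-2}\geq r$, then $V^i_\La-V^{i-1}_\La=W_i$ on
$\La$. This proves uniform convergence, and \eqref{tailV} follows by summing
\eqref{Wi} over $i>p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:zero}]
The measure $\bX'-\bX_\La$ has total mass zero, so we may replace $\log|x-y|$
by $\Lk(x,y)$ in \eqref{def:Mp}. As soon as $\theta_p=1$ on $\La$, this gives
\begin{equation}\label{MV}
\M^p_\La(\bX',\bX)=-\int_\La\Big(V^p_\La(x,\bX)+\int_\La\Lk(x,y)\dd y\Big)
\dd(\bX'-\bX_\La)(x).
\end{equation}
The outer integral is a finite sum. For $\bX\in\Omega$, each term has a finite
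limit by Proposition~\ref{prop:V}.
\end{proof}

\section{The canonical DLR equations: proof of Theorem \ref{theo:DLR}}
\label{sec:DLR}
If $\Leb(\La)=0$, then $\bX(\La)=0$ almost surely by \eqref{intensity}, and
\eqref{DLR} is trivial. Assume $\Leb(\La)>0$. Adding \eqref{expandF} to the
limit of \eqref{MV}, we get for $\bX\in\Omega$ and
$\bX'=\sum_a\delta_{x_a}$ with distinct points
\[
\F_\La(\bX')+\M_\La(\bX',\bX)=-\sum_{a<b}\log|x_a-x_b|-\sum_aV_\La(x_a,\bX)
+c(\La,\bX).
\]
The function $V_\La(\cdot,\bX)$ is finite and bounded above, and the constant
$c(\La,\bX)$ is finite. Thus $0<\mathrm K_\La(\bX)<\infty$, and the expression
in brackets in \eqref{DLR} equals
\[
\Gamma_\La f(\bX):=\int f(\bX'+\bX_{\La^c})
\dd\G_{\La,\bX(\La)}[V_\La(\cdot,\bX)](\bX').
\]
Set $\Gamma_\La f:=f$ outside $\Omega$. We must show that
$\E_{\PI}[f]=\E_{\PI}[\Gamma_\La f]$. We write $\Gamma^p_\La f$ for the same
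integral with $V^p_\La$ in place of $V_\La$; it is defined on all of $\Conf$.

\subsection{The case of a disk}
Let $D=\DD(r)$ with $r\geq1$ an integer, and let $2^{p-1}\geq r$. Suppose
first that $f$ is continuous and $|f|\leq1$.

\paragraph{Truncation errors.}
By \eqref{expandF}, $\PNx=\G_{\LNx,N}\big[-\int_{\LNx}\Lk(\cdot,y)\dd y\big]$.
Take $N$ large enough that $\DD(2^{p+1})\subset\LNx$. By Lemma~\ref{lem:G}(2),
under $\PNx$ the conditional law of $\bX_D$ given $\bX_{D^c}$ is
$\G_{D,\bX(D)}[V]$, where
\[
V=\int_{\LNx}\Lk(\cdot,y)\dd(\bX_{D^c}-\Leb)(y)=V^p_D(\cdot,\bX)+T_{p,N}.
\]
Lemma~\ref{lem:G}(1), the Cauchy--Schwarz inequality and
Lemmas~\ref{lem:density} and~\ref{lem:far} give, for $N$ large,
\begin{equation}\label{truncN}
\big|\E_{\PNx}[f-\Gamma^p_Df]\big|
\leq\big(2\beta\,\E_{\PNx}[\bX(D)]\;\EN\|T_{p,N}\|_r\big)^{1/2}
\leq\Cc(r^3p2^{-p})^{1/2}.
\end{equation}
The same argument with \eqref{intensity} and \eqref{tailV} gives
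\begin{equation}\label{truncI}
\big|\E_{\PI}[\Gamma_Df-\Gamma^p_Df]\big|\leq\Cc(r^3p2^{-p})^{1/2}.
\end{equation}

\paragraph{Passing to the limit.}
We claim that $\Gamma^p_Df$ is continuous at every $\bX$ with no point on
$\partial D$. Indeed, let $\bX_k\to\bX$. Some closed annulus around
$\partial D$ contains no point of $\bX$, and hence no point of $\bX_k$ for $k$
large. So eventually $\bX_k(D)=\bX(D)$, and $(\bX_k)_{D^c}\to\bX_{D^c}$. For
$y$ beyond this annulus, the functions $y\mapsto\theta_p(y)\Lk(x,y)$ with
$x\in D$ are uniformly bounded and equicontinuous, and they vanish off a fixed
compact set. Hence $V^p_D(\cdot,\bX_k)\to V^p_D(\cdot,\bX)$ uniformly on $D$.
Also $f(\bX'+(\bX_k)_{D^c})\to f(\bX'+\bX_{D^c})$ for each $\bX'$. The claim
follows from Lemma~\ref{lem:G}(1) and dominated convergence.

By \eqref{intensity}, $\PI$-almost every $\bX$ is such a continuity point. We
may therefore let $N\to\infty$ in \eqref{truncN}. Combining the result with
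\eqref{truncI} and letting $p\to\infty$, we obtain
\begin{equation}\label{DLRdisk}
\E_{\PI}[f]=\E_{\PI}[\Gamma_Df].
\end{equation}
Each side is the integral of $f$ against a Borel probability measure on
$\Conf$, and bounded continuous functions determine such measures. So
\eqref{DLRdisk} holds for all bounded measurable $f$.

\subsection{From disks to bounded Borel sets}
It remains to use the consistency of the kernels $\Gamma_\La$, as is usual for
Gibbs specifications \cite{Geo11}. Choose a disk $D\supset\La$ as above, and
fix $\bX\in\Omega$. Let $\bZ:=\bX'+\bX_{D^c}$, where $\bX'$ has law
$\G_{D,\bX(D)}[V_D(\cdot,\bX)]$. Then $\bZ\in\Omega$, and letting $p\to\infty$
in \eqref{def:Vp} shows that
\[
V_\La(x,\bZ)=V_D(x,\bX)+\int_{D\setminus\La}\Lk(x,y)\dd\bX'(y)
\qquad(x\in\La).
\]
By Lemma~\ref{lem:G}(2), $\Gamma_\La f(\bZ)$ is thus the conditional
expectation of $f(\bZ)$ given $\bZ_{\La^c}$. Taking expectations gives
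$\Gamma_D\Gamma_\La f(\bX)=\Gamma_Df(\bX)$. Applying \eqref{DLRdisk} to
$\Gamma_\La f$ and to $f$, we conclude that
\[
\E_{\PI}[\Gamma_\La f]=\E_{\PI}[\Gamma_D\Gamma_\La f]
=\E_{\PI}[\Gamma_Df]=\E_{\PI}[f].
\]
This proves Theorem~\ref{theo:DLR}.\qed

\end{document}
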